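\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\title{Multi-solitons and the absence of rational rogue waves in the Biswas--Arshed model by weighted resolvents and pole expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

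\begin{abstract}
We study the Biswas--Arshed model (BAM) with Kerr and power law nonlinearity beyond its travelling wave reduction. For every power $q\ge1$ and all dispersion coefficients outside two explicit hypersurfaces, we prove that any finite number of bright solitons with distinct velocities is the large time limit of an exact solution, with exponential convergence. The solitons may be large, chirped or unstable, and their velocities may be close. The proof needs no Hamiltonian structure and no solution theory for the initial value problem. On an explicit open set of coefficients it gives $N$-solitons for every $N$. We also prove that, when the third-order spatio-temporal dispersion is present, the model has no rational rogue wave of Hirota form, whatever the order of the wave, the power and the other coefficients.
\end{abstract}

\section{Introduction}
An optical fiber carries information in many pulses at once, so a model of transmission has to describe several solitons together. It should also say whether a continuous wave can develop an isolated high peak, called a rogue wave. For the cubic nonlinear Schr\"odinger equation, integrability answers both questions \cite{Agr,Per,OY}. Short pulses need higher-order terms, and the integrable methods are then usually unavailable.

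Biswas and Arshed \cite{BA} proposed a model with higher-order and spatio-temporal dispersion and without self-phase modulation,
\begin{equation}\label{BAM}
iV_t+a_1V_{xx}+a_2V_{xt}+i(b_1V_{xxx}+b_2V_{xxt})
=i\big[\varepsilon(|V|^{2q}V)_x+\sigma(|V|^{2q})_xV+\vartheta|V|^{2q}V_x\big].
\end{equation}
All coefficients are real. The first structure of the BAM is the Kerr law $q=1$, and the second is the general power law. Exact waves have been found by trial equations \cite{Yil,Eki}, by direct integration \cite{Kud1,Kud2}, and by further expansion schemes \cite{Ull1,Ull2,Sag}. Hoque and Roshid \cite{HR} treated both structures by a tangent expansion. They described some of their waves as double solitons and rogue waves, and proposed the construction of multi-solitons and rogue waves by the Hirota and Darboux methods as a further problem. All these works start from a travelling wave reduction. With a real velocity, the intensity $|V|^2$ is then a rigidly moving profile, which can contain neither two pulses of different velocities nor a transient peak. We know of no earlier existence theorem for multi-solitons of \eqref{BAM} with $b_2\neq0$.

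For other non-integrable equations, multi-solitons go back to Merle \cite{Mer} and Martel \cite{Mar}; see also \cite{EM,CMM,CM}. These constructions use a conserved energy and the spectral structure of its second variation. C\^ote and Le Coz \cite{CL} and Le Coz, Li and Tsai \cite{LLT} avoid spectral information by taking large relative velocities. Wright \cite{Wri} treats separating stable pulses of dissipative systems. All of them work with a well-posed evolution. In \eqref{BAM}, however, the operator acting on $V_t$ has the symbol $1+a_2\xi-b_2\xi^2$, which vanishes at real frequencies for an open set of coefficients. Nor do we have a Hamiltonian for general $\varepsilon,\sigma,\vartheta$.

Our aim is to treat both problems proposed in \cite{HR}, for both structures. Theorem \ref{multi} joins arbitrary bright solitons with arbitrary distinct velocities into one solution. Its proof inverts the linearized model on the whole $(x,t)$-plane, as explained in Section 2. Theorem \ref{rogue} shows that for $b_2\ne0$ the model has no Peregrine wave and no higher-order wave of the same rational form.

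\section{The weighted resolvent approach}
In this section we solve the model linearized at a sum of solitons. The tools are Fourier norms of Bourgain type \cite{Bou}, the change of variables behind local smoothing \cite{KPV}, and Faddeev's device of inverting each potential separately \cite{Fad}.

Put $\alpha=\varepsilon+\vartheta$ and $\beta=\varepsilon+\sigma$. For a function $v$ write $\bv=(v,v_x)$. Then \eqref{BAM} reads
\begin{equation}\label{LF}
\cL V=F(\mathbf V),\qquad
\cL=\partial_t-ia_1\partial_x^2-ia_2\partial_x\partial_t+b_1\partial_x^3+b_2\partial_x^2\partial_t,
\end{equation}
where
\[
F(z_0,z_1)=(\alpha+q\beta)|z_0|^{2q}z_1+q\beta|z_0|^{2q-2}z_0^2\,\bar z_1 .
\]
In Sections 2 and 3, $q\ge1$ is real. Then $F$ is $C^2$ on $\C^2=\R^4$, $F(0)=0$, and $|F'(\mathbf z)|\lesssim|\mathbf z|^2$ on bounded sets. The operator $\cL$ multiplies $e^{i\xi x+\lambda t}$ by
\[
D(\xi,\lambda)=\lambda m(\xi)+ip(\xi),\qquad m=1+a_2\xi-b_2\xi^2,\qquad p=a_1\xi^2-b_1\xi^3 .
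\]
We assume throughout this section that
\begin{equation}\tag{H}\label{H}
(b_1,b_2)\ne(0,0),\ \text{ and each real zero of $m$ is simple and is not a zero of $p$.}
\end{equation}
This holds, in particular, whenever
\begin{equation}\label{gen}
(a_2^2+4b_2)(b_1^2+a_1a_2b_1-a_1^2b_2)\ne0 .
\end{equation}

A \emph{bright soliton} of velocity $\delta\in\R$ is a solution $Q=e^{i\Omega t}\Phi(x-\delta t)$ with $\Omega\in\R$ and $0\ne\Phi\in C^3(\R;\C)$, such that $\Phi,\Phi',\Phi''$ are $O(e^{-\gamma|\zeta|})$ as functions of $\zeta$, for some $\gamma>0$. Fix bright solitons $Q_1,\dots,Q_N$ with distinct velocities $\delta_j$ and a common decay rate $\gamma$. With $\jb{s}=(1+s^2)^{1/2}$, set
\[
\zeta_j=x-\delta_jt,\qquad \rho(\zeta)=\jb{\zeta}^{-1},\qquad \rho_j=\rho(\zeta_j),\qquad \Delta=\min_{j\ne l}|\delta_j-\delta_l| .
\]

\medskip\noindent\textbf{Step 1.} We estimate the symbol in a moving frame. For $\delta\in\R$ and $\re\lambda<0$, let
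\[
\kappa_\delta(\xi,\lambda)=\frac{\jb\xi}{|D(\xi,\lambda-i\delta\xi)|}.
\]
The denominator does not vanish, because $m$ and $p$ have no common real zero.

\begin{lem}\label{symbol}
Fix $\delta\in\R$ and $\eta_0>0$, and let $\re\lambda\le-\eta_0$. Then $\kappa_\delta(\cdot,\lambda)$ is uniformly bounded in $L^2\cap L^{3/2}$. Its $L^{3/2}$ norm tends to $0$ as $|\lambda|\to\infty$. Its norm in $L^{3/2}(|\xi|>M)$ tends to $0$ as $M\to\infty$, uniformly in $\lambda$.
\end{lem}

\begin{proof}
Write $\kappa_\delta=h/|\lambda+i\omega|$, with $h=\jb\xi/|m|$ and $\omega=p/m-\delta\xi$. Near a real zero $\xi_0$ of $m$, \eqref{H} gives $h\asymp|\xi-\xi_0|^{-1}$ and $|\omega'|\asymp|\xi-\xi_0|^{-2}$. As $|\xi|\to\infty$ there are three cases:
\begin{itemize}
\item if $b_2\ne0$, then $h\asymp|\xi|^{-1}$;
\item if $b_2=0$ and $a_2\neq0$, then $h\asymp1$ and $|\omega'|\asymp|\xi|$;
\item if $b_2=a_2=0$, then $h\asymp|\xi|$ and $|\omega'|\asymp\xi^2$.
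\end{itemize}
Hence there are nonnegative $g_0,g_1,\ldots\in L^1(\R)$ with
\[
h^2\le C|\omega'|+g_0,\qquad h^{3/2}\le n^{-1}|\omega'|+g_n\quad(n\ge1).
\]
The function $\omega$ is constant or takes each value at most three times. So for $s>1$,
\[
\int\frac{|\omega'|\,d\xi}{|\lambda+i\omega|^s}\le3\int\frac{du}{(\eta_0^2+u^2)^{s/2}}<\infty .
\]
This proves the uniform bounds. For any measurable set $E$ it also gives
\[
\int_E\kappa_\delta^{3/2}\,d\xi\le \frac Cn+\int_E\frac{g_n\,d\xi}{|\lambda+i\omega|^{3/2}} .
\]
Both limits follow by taking $n$ large and then using dominated convergence.
\end{proof}

\noindent\textbf{Step 2.} We invert $\cL$. Fix $\eta>0$. Let $\tilde g(\xi,\tau)$ be the space-time Fourier transform of $e^{\eta t}g$, and put $\lambda=-\eta+i\tau$ and $\kappa=\kappa_0(\xi,\lambda)$. Define Hilbert spaces by the norms
\[
\|g\|_{\cH}=\|e^{\eta t}g\|_{L^2(\R^2)},\qquad \|g\|_Z=\|\kappa^{-1/2}\tilde g\|_{L^2},\qquad \|g\|_Y=\|\kappa^{1/2}\tilde g\|_{L^2}.
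\]
Since $|m|+|p|\lesssim\jb\tau|D|$, both $\kappa$ and $1/\kappa$ grow at most polynomially, so these are spaces of distributions. The spaces $Y$ and $Z$ are dual for the pairing of $\cH$. Let $\|g\|_{Z^1}=\|g\|_Z+\|g_x\|_Z+\|g_t\|_Z$, and define $Y^1$ in the same way.

Let $G$ be the multiplier $1/D(\xi,\lambda)$, so that $\cL Gf=f$. By the choice of $\kappa$, the operator $\bG=(G,\partial_xG)$ is bounded from $Y$ to $Z\times Z$.

\begin{lem}\label{spaces}
\begin{enumerate}
\item[(a)] $\|e^{\eta t}g\|_{L^4_xL^2_t}\lesssim\|g\|_Z$ and $\|f\|_Y\lesssim\|e^{\eta t}f\|_{L^{4/3}_xL^2_t}$.
\item[(b)] Multiplication by $\rho_j$ is bounded from $Z$ to $\cH$ and from $\cH$ to $Y$.
\item[(c)] If $j\ne l$, both components of $\rho_j\bG\rho_l$ are compact on $\cH$.
\item[(d)] The map $g\mapsto e^{\eta t}g$ is bounded from $Z^1$ to each of $L^4_xL^\infty_t$, $C_b(\R^2)$ and $C_b(\R_t;L^2_x)$.
\end{enumerate}
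\end{lem}

\begin{proof}
Use the coordinates $(\zeta,t)$ with $\zeta=x-\delta t$. The dual variables are $\xi$ and $\tau'=\tau+\delta\xi$, and $\kappa=\kappa_\delta(\xi,-\eta+i\tau')$. Apply Plancherel in $t$, Minkowski's inequality, and then the Hausdorff--Young and H\"older inequalities in $\xi$. If $\tilde g$ vanishes outside a set $E$, we obtain
\begin{equation}\label{HY}
\|e^{\eta t}g\|_{L^s_\zeta L^2_t}\lesssim\sup_{\tau'}\|\mathbf 1_E\,\kappa\|_{L^n_\xi}^{1/2}\,\|g\|_Z,\qquad (n,s)=(2,4)\ \text{or}\ (\tfrac32,6).
\end{equation}
The first pair, Lemma \ref{symbol} and duality give (a). The second pair gives (b) in the same way, because $\rho\in L^3(\R)$.

For (c), let $\Pi_M$ be the Fourier cutoff to $|\xi|+|\tau|\le M$. Outside this set, $|\xi|\gtrsim M$ or $|\tau'|\gtrsim M$. So \eqref{HY} and Lemma \ref{symbol} give $\|\rho_j(1-\Pi_M)\|_{Z\to\cH}\to0$. It remains to consider $\rho_j\Pi_M\bG\rho_l$. After conjugation by $e^{\eta t}$, each component has a kernel $\rho_j(z)k(z-z')\rho_l(z')$ with $k\in L^2(\R^2)$. For every $z''\in\R^2$,
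\[
\int_{\R^2}\rho_j(z)^2\rho_l(z-z'')^2\,dz=\frac{\|\rho\|_{L^2}^4}{|\delta_j-\delta_l|}.
\]
Thus the kernel is square integrable, and (c) follows.

The first bound in (d) follows from (a) and $H^1_t\subset L^\infty_t$. For the other two it suffices to bound $\tilde g$ in $L^1$ and in $L^2_\xi L^1_\tau$. This follows from the Cauchy--Schwarz inequality and the estimates
\[
\iint\frac{\kappa\,d\xi\,d\tau}{1+\xi^2+\tau^2}\lesssim\int\frac{\|\kappa\|_{L^2_\xi}}{\jb\tau^{3/2}}\,d\tau<\infty,
\]
\[
\int\frac{\kappa\,d\tau}{\jb\tau^2}\lesssim\frac{\jb\xi}{|m|}\int\frac{d\tau}{\jb\tau^2\jb{\tau+p/m}}\lesssim\frac{\jb\xi}{(m^2+p^2)^{1/2}}\lesssim1 .
\]
In the last line we used $\jb{p/m}\le\jb\tau+\jb{\tau+p/m}$ and \eqref{H}.
\end{proof}

\noindent\textbf{Step 3.} We include one soliton. Define
\[
M_j=\rho_j^{-1}F'(\bQ_j),\qquad K_{jl}=M_j\bG\rho_l .
\]
The matrix $M_j$ and its first derivatives are $O(\rho_j)$. By Lemma \ref{spaces}, $K_{jl}$ is a bounded real-linear operator on $\cH$, and it is compact when $j\ne l$.

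\begin{lem}\label{one}
For all but countably many $\eta>0$, the operator $1-K_{jj}$ is invertible on $\cH$.
\end{lem}

\begin{proof}
Drop the index $j$ and write elements of $\cH$ as $e^{i\Omega t}u(\zeta,t)$. Since $F(e^{i\theta}\mathbf z)=e^{i\theta}F(\mathbf z)$, the operator $K$ becomes
\[
u\longmapsto\sum_{n=0}^1\big(c_n(\zeta)\,T_nu+d_n(\zeta)\,\overline{T_nu}\big),\qquad T_n=\rho\,\Lambda_n\,\rho .
\]
Here $c_n,d_n$ are bounded and independent of $t$, and $\Lambda_n$ is the multiplier with symbol
\[
\Lambda_n(\xi,\lambda)=(i\xi)^n/D(\xi,\lambda+i\Omega-i\delta\xi).
\]
We have $\overline{T_nu}=T_n'\bar u$, where $T_n'$ has the same form with the symbol $\overline{\Lambda_n(-\xi,\bar\lambda)}$. Consider the complex-linear operator
\[
\mathbb K=\sum_{n=0}^1\begin{pmatrix}c_nT_n&d_nT_n'\\ \bar d_nT_n&\bar c_nT_n'\end{pmatrix}
\]
on $\cH\times\cH$. It maps $(u,\bar u)$ to $(Ku,\overline{Ku})$ and commutes with $(u_1,u_2)\mapsto(\bar u_2,\bar u_1)$. It therefore suffices to invert $1-\mathbb K$.

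The transform in $t$ turns $\mathbb K$ into operators $\mathbb K(\lambda)$ on $L^2(\R;\C^2)$, taken on the line $\re\lambda=-\eta$. This family is defined for all $\re\lambda<0$. There the symbols are holomorphic in $\lambda$ and, by Lemma \ref{symbol}, locally bounded in $L^2_\xi$. As $\rho\in L^2$, $\mathbb K(\lambda)$ is a holomorphic family of Hilbert--Schmidt operators.

For a multiplier $\Lambda$ in one variable, the H\"older and Hausdorff--Young inequalities give
\[
\|\rho\Lambda\rho\|_{L^2\to L^2}\lesssim\|\rho\|_{L^3}^2\|\Lambda\|_{L^{3/2}_\xi}.
\]
Hence $\|\mathbb K(\lambda)\|\to0$ as $|\lambda|\to\infty$ in each half-plane $\re\lambda\le-\eta_0<0$.

We now use the analytic Fredholm theorem \cite[Theorem VI.14]{RS}. It states that, for a holomorphic family of compact operators on a connected open set, $1-\mathbb K(\lambda)$ is either nowhere invertible or invertible outside a discrete set. The second alternative holds here. For all but countably many $\eta$, the line $\re\lambda=-\eta$ misses the discrete set. On such a line the inverse is continuous and tends to $1$ at infinity, so it is bounded. Plancherel's theorem finishes the proof.
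\end{proof}

The discrete set may have points on both sides of the line. This is the reason why no stability assumption is needed.

\medskip\noindent\textbf{Step 4.} We include all the solitons. Let $\chi_T=\chi(t-T)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.

\begin{pro}\label{linear}
Choose $\eta$ so that every $1-K_{jj}$ is invertible. For large $T$ there is a real-linear map $f\mapsto v=\mathcal S_Tf$ on $Y$ such that
\[
\cL v-\sum_jF'(\bQ_j)\bv=f\quad\text{for }t>T+1,
\qquad \|\bv\|_Z\le C\|f\|_Y,\qquad \|\bv\|_{Z^1}\le C\|f\|_{Y^1}.
\]
The constant $C$ does not depend on $T$.
\end{pro}

\begin{proof}
Consider the following system for $h=(h_1,\dots,h_N)\in\cH^N$:
\begin{equation}\label{faddeev}
(1-K_{jj})h_j-\chi_T\sum_{l\ne j}K_{jl}h_l=\chi_TM_j\bG f .
\end{equation}
As $T\to\infty$, multiplication by $\chi_T$ tends strongly to $0$ on $\cH$. By compactness, $\|\chi_TK_{jl}\|\to0$ for $j\ne l$. So for large $T$ the system has a unique solution, and $\|h\|\le C\|f\|_Y$.

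Put $v=G(f+\sum_l\rho_lh_l)$. Then $\|\bv\|_Z\le C\|f\|_Y$. For $t>T+1$, \eqref{faddeev} says that $h_j=M_j\bv$, that is, $\rho_jh_j=F'(\bQ_j)\bv$. This is the required equation.

For the last estimate, let a superscript $z$ denote translation by $z\in\R^2$, $|z|\le1$. Such translations are uniformly bounded on $\cH$, $Y$ and $Z$, and commute with $G$. So $h^z$ solves \eqref{faddeev} with $M_j,\rho_l,\chi_T,f$ replaced by their translates. Moreover,
\[
|M_j^z-M_j|+|\rho_j^z-\rho_j|\lesssim|z|\rho_j,\qquad|\chi_T^z-\chi_T|\lesssim|z| .
\]
Subtracting the two systems and using Lemma \ref{spaces}(b), we get
\[
\|h^z-h\|+\|\bv^z-\bv\|_Z\lesssim\|f^z-f\|_Y+|z|\,\|f\|_Y\lesssim|z|\,\|f\|_{Y^1}.
\]
Divide by $|z|$, let $z\to0$ along each axis, and apply Fatou's lemma on the Fourier side.
\end{proof}

\section{Multi-solitons of the Biswas--Arshed model}
In this section we first check that one fixed model carries solitons of many velocities. We then join them.

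\subsection{The ODE of the single solitons of BAM}
Solitons of $\sech$ type are known \cite{BA,Kud1,Kud2}. We derive them briefly, because we need the dependence of the velocity on the wave number. Put
\[
\nu=\frac{\alpha+2q\beta}{2q+1},\qquad r=\frac\alpha\nu,\qquad d=b_2\delta-b_1,
\]
and suppose $\nu\ne0$. For $V=U(x-\delta t)e^{i(kx+wt)}$ with $U>0$, the real and imaginary parts of \eqref{LF} together read
\[
P(-i\partial)U=\nu(-i\partial+rk)U^{2q+1},\qquad P(s)=(w-\delta s)\,m(k+s)+p(k+s).
\]
Comparing coefficients, we have $P(s)=(s+rk)(ds^2+\Gamma)$ exactly when
\begin{equation}\label{constraints}
\begin{aligned}
b_2w+m'(k)\delta+rkd&=\tfrac12p''(k),\\
m'(k)w-m(k)\delta+p'(k)&=\Gamma,\\
m(k)w+p(k)&=rk\Gamma .
\end{aligned}
\end{equation}
It is then enough to solve $-dU''+\Gamma U=\nu U^{2q+1}$. If $\nu d>0$ and $\nu\Gamma>0$, this gives the bright solitons
\begin{equation}\label{sech}
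Q=\Big(\frac{(q+1)\Gamma}{\nu}\Big)^{\frac1{2q}}\sech^{\frac1q}\!\Big(q\sqrt{\Gamma/d}\,(x-\delta t-x_0)\Big)\,e^{i(kx+wt+\theta_0)},
\end{equation}
with arbitrary real $x_0$ and $\theta_0$.

\begin{lem}\label{family}
The velocities of the solitons \eqref{sech} fill a set containing an open interval if
\begin{equation}\label{open}
\nu a_1a_2<0,\qquad \nu a_2(a_1b_2-a_2b_1)>0,\qquad 2a_1b_2+(r-3)a_2b_1\ne0 .
\end{equation}
\end{lem}

\begin{proof}
The system \eqref{constraints} is linear in $(w,\delta,\Gamma)$. At $k=0$ it has the unique solution $w=0$, $\delta=a_1/a_2$, $\Gamma=-a_1/a_2$. The first two conditions say that $\nu\Gamma>0$ and $\nu d>0$ there. The solution is smooth in $k$ near $0$, and these signs persist. Differentiating the third equation at $k=0$ gives $w'=-r\delta$. The first equation then gives $a_2\delta'=2b_2\delta+(r-3)b_1$, which is nonzero by the last condition.
\end{proof}

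When $\alpha=\beta$, the system \eqref{constraints} is solved by
\[
k=\frac{a_2\delta-a_1}{2d},\qquad w=-\delta k,\qquad \Gamma=-\delta-dk^2 .
\]
For example, take $\alpha=\beta=-1$ and $a_1=a_2=1$. For $(b_1,b_2)=(0,-1)$ every velocity $\delta>1/3$ occurs, and $m$ has no real zero. For $(b_1,b_2)=(2,1)$ every velocity with $|\delta-1|<2/\sqrt5$ occurs, and $m$ has two real zeros. Both examples satisfy \eqref{gen} and \eqref{open}.

\subsection{Application of the approach to both structures of BAM}

\begin{thm}\label{multi}
Let $q\ge1$, let $\varepsilon,\sigma,\vartheta$ be arbitrary, and assume \eqref{H}. Let $Q_1,\dots,Q_N$, $N\ge2$, be any bright solitons of \eqref{BAM} with distinct velocities. For each $0<\eta<\gamma\Delta$ there are $T_0$, $C$ and a solution $V\in C([T_0,\infty);H^1(\R))$ of \eqref{BAM}, in the sense of distributions, such that
\[
\Big\|V(t)-\sum_{j=1}^NQ_j(t)\Big\|_{H^1\cap W^{1,\infty}}\le Ce^{-\eta t}\qquad(t\ge T_0).
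\]
If $a_2^2+4b_2<0$, then $V$ extends to a solution for all $t\in\R$, bounded in $H^1$.
\end{thm}

\begin{proof}
By Lemma \ref{one}, we may increase $\eta$ slightly so that Proposition \ref{linear} applies. Put $Q=\sum_jQ_j$ and $V=Q+v$. With $z=(x,t)$, equation \eqref{LF} becomes
\[
\cL v-\sum_jF'(\bQ_j)\bv=\cN(z,\bv),\qquad
\cN(z,\bv)=F(\bQ+\bv)-\sum_jF(\bQ_j)-\sum_jF'(\bQ_j)\bv .
\]
We look for a fixed point of $v\mapsto\mathcal S_T(\chi_T\cN(\cdot,\bv))$ in the ball $\mathcal B=\{v:\|\bv\|_{Z^1}\le1\}$. By Fatou's lemma, $\mathcal B$ is complete for the distance $\|\bv_1-\bv_2\|_Z$. By Lemma \ref{spaces}(d), its elements satisfy $|\bv|\le Ce^{-\eta T}$ for $t\ge T$. Below, $t\geq T$, $\bv$ obeys this bound, and $o(1)$ denotes a constant that tends to $0$ as $T\to\infty$.

\emph{The interaction term.} Put $e_j=e^{-\gamma|\zeta_j|}$. We have
\[
\cN(z,0)=\sum_j\int_0^1[F'(s\bQ)-F'(s\bQ_j)]\bQ_j\,ds,\qquad
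\partial_z\cN(z,0)=\sum_j[F'(\bQ)-F'(\bQ_j)]\partial_z\bQ_j .
\]
Both are $O(\sum_{j\ne l}e_je_l)$. Choose $\gamma'\in(\eta/\Delta,\gamma)$. Since $|\zeta_j|+|\zeta_l|\ge\Delta t$, we have $e_je_l\le e^{-\gamma'\Delta t}e^{-(\gamma-\gamma')|\zeta_j|}$. Hence
\begin{equation}\label{source}
\|\mathbf 1_{t\ge T}\,\rho_j^{-1}e_je_l\|_{\cH}=o(1)\qquad(j\ne l).
\end{equation}

\emph{The terms containing $v$.} Uniformly in $s\in[0,1]$,
\begin{equation}\label{cont}
e_j\,|F''(s\bQ+\bv)-F''(s\bQ_j)|\le o(1)\rho_j^2 .
\end{equation}
Indeed, $e_j\rho_j^{-2}$ is bounded, and it is small where $|\zeta_j|\ge\Delta T/2$. Elsewhere $|\zeta_l|\ge\Delta T/2$ for all $l\ne j$, and we use the uniform continuity of $F''$ on bounded sets. Now
\begin{align*}
\partial_{\bv}\cN&=F'(\bv)+\sum_j\int_0^1[F''(s\bQ+\bv)-F''(s\bQ_j)]\bQ_j\,ds,\\
\partial_{\bv}\partial_z\cN&=\sum_j[F''(\bQ+\bv)-F''(\bQ_j)]\partial_z\bQ_j .
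\end{align*}
Write $\cN[v]=\cN(\cdot,\bv)$, and let $\nabla$ be the gradient in $(x,t)$. For $v,v_1,v_2\in\mathcal B$, \eqref{cont} and the chain rule give
\begin{align}
|\cN[v]|+|\nabla\cN[v]|&\lesssim\sum_{j\ne l}e_je_l+\Big(o(1)\sum_j\rho_j^2+|\bv|^2\Big)(|\bv|+|\nabla\bv|),\label{N1}\\
|\cN[v_1]-\cN[v_2]|&\lesssim\Big(o(1)\sum_j\rho_j^2+|\bv_1|^2+|\bv_2|^2\Big)|\bv_1-\bv_2| .\label{N2}
\end{align}

\emph{The contraction.} Suppose $|f|\le f_0+\sum_j\rho_jf_j$ with nonnegative $f_0,\dots,f_N$. Split $f$ in proportion to these terms. Lemma \ref{spaces}(a),(b) then gives
\[
\|f\|_Y\lesssim\|e^{\eta t}f_0\|_{L^{4/3}_xL^2_t}+\sum_j\|f_j\|_{\cH}.
\]
We apply this to \eqref{N1} and \eqref{N2}. The interaction term is controlled by \eqref{source}, and the terms with $\rho_j^2$ by $\|\rho_jg\|_{\cH}\lesssim\|g\|_Z$. For the cubic terms, Lemma \ref{spaces}(a),(d) gives
\[
\big\|e^{\eta t}\mathbf 1_{t\ge T}|\bv|^2g\big\|_{L^{4/3}_xL^2_t}
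\le e^{-2\eta T}\|e^{\eta t}\bv\|_{L^4_xL^\infty_t}^2\|e^{\eta t}g\|_{L^4_xL^2_t}\lesssim e^{-2\eta T}\|g\|_Z .
\]
Therefore
\[
\|\chi_T\cN[v]\|_{Y^1}\le o(1),\qquad\|\chi_T(\cN[v_1]-\cN[v_2])\|_Y\le o(1)\|\bv_1-\bv_2\|_Z .
\]
By Proposition \ref{linear}, the map is a contraction of $\mathcal B$ for large $T$. Its fixed point gives a solution of \eqref{BAM} for $t>T+1$. The continuity and the decay follow from Lemma \ref{spaces}(d).

\emph{Global existence.} If $a_2^2+4b_2<0$, then $m\asymp\jb\xi^2$, and \eqref{LF} is equivalent to
\[
V_t+i(p/m)(-i\partial_x)V=m(-i\partial_x)^{-1}F(\mathbf V).
\]
The right side is Lipschitz on bounded sets of $H^1$. The linear group preserves the equivalent squared norm $\int m|\hat V|^2d\xi$. Along a solution, the derivative of this quantity is a constant multiple of
\[
2\re\int\bar VF(\mathbf V)\,dx=(\alpha+2q\beta)\int|V|^{2q}(|V|^2)_x\,dx=0 .
\]
So Picard iteration continues $V$ to all times.
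\end{proof}

Lemma \ref{family} and Theorem \ref{multi} together give the following.

\begin{cor}
For each $q\ge1$, conditions \eqref{gen} and \eqref{open} define a nonempty open set of coefficients. Every model in this set has $N$-soliton solutions for all $N$. Their outgoing pulses are given by \eqref{sech}, with arbitrary positions, arbitrary phases, and arbitrary distinct velocities from an interval.
\end{cor}

\section{Rogue waves of the Biswas--Arshed model}
In this section $q>0$ is arbitrary and \eqref{H} is not assumed. We say that $V$ has \emph{rational Hirota form} if
\begin{equation}\label{hirota}
V=e^{i(kx+wt)}\,\frac{g(x,t)}{f(x,t)},\qquad k,w\in\R,
\end{equation}
where $g$ is a complex polynomial and $f$ is a real polynomial such that
\begin{itemize}
\item $f$ has no repeated factor and no real zero;
\item the homogeneous part of $f$ of highest degree has no real zero other than the origin.
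\end{itemize}
The Peregrine wave \cite{Per} has this form, with $f$ a positive definite quadratic form plus a positive constant. Denominators of higher degree correspond to higher-order rogue waves \cite{OY}. We place no bound on the degrees.

\begin{thm}\label{rogue}
Let $b_2\ne0$ and $q>0$, with all other coefficients arbitrary. If a solution of \eqref{BAM} has rational Hirota form, then $f$ divides $g$. In particular, every bounded solution of this form is a plane wave.
\end{thm}

The proof occupies the next two subsections. We expand at a curve of complex poles, as in the Painlev\'e test \cite{WTC}. We then compare the residues at different poles, in the spirit of \cite{AMM}.

\subsection{The ODEs along a pole curve of BAM}
Take $x-b_1t/b_2$ and $y=t/b_2$ as coordinates, and call the first one $x$ again. The form \eqref{hirota} is preserved, and
\[
\cL=(\partial_x^2-2ia\partial_x+b)\partial_y-ia_0\partial_x^2-b_0\partial_x,
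\]
where
\[
a=\frac{a_2}{2b_2},\qquad b=\frac1{b_2}\ne0,\qquad a_0=a_1-\frac{a_2b_1}{b_2},\qquad b_0=\frac{b_1}{b_2}.
\]
Suppose that $f$ does not divide $g$. Let $\bar g$ be the polynomial with conjugate coefficients, and put $R=g/f$, $S=\bar g/f$ and $I=RS$. Let $W$ be the meromorphic continuation of $\bar V$ to $\C^2$, so that $I=VW$. By analytic continuation,
\begin{equation}\label{VW}
\cL V=I^q\Big(\alpha V_x+q\beta\frac{I_x}IV\Big),\qquad
\bar\cL W=I^q\Big(\alpha W_x+q\beta\frac{I_x}IW\Big)
\end{equation}
hold off the zeros and poles of $I$, for a local branch of $I^q$. Here $\bar\cL$ has the conjugate coefficients.

A \emph{pole curve} is an irreducible component of $\{f=0\}\subset\C^2$ along which $R$ or $S$ has a pole. There is at least one. The poles are simple, because $f$ has no repeated factor.

No pole curve is a line. A line with a non-real direction contains a real point, and a line with a real direction gives a real zero of the top-degree part of $f$. So near a generic point a pole curve is a graph $x=\psi(y)$, and we may put
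\[
\phi=x-\psi(y),\qquad c=\psi'\ne0,\qquad \ell=c'/c\ne0 .
\]
All residues below are taken in $x$ at $x=\psi(y)$. The residue of an $x$-derivative is zero, and taking the residue commutes with $\partial_y$.

\begin{lem}\label{both}
Both $V$ and $W$ have a simple pole along every pole curve.
\end{lem}

\begin{proof}
By conjugation symmetry, it suffices to exclude the case where $V=V_0(y)/\phi+O(1)$ with $V_0\ne0$ and $W$ is holomorphic. Then $\cL V=6cV_0\phi^{-4}+O(\phi^{-3})$. If $W$ vanishes on the curve, the right side of the first equation in \eqref{VW} is $O(\phi^{-2})$, which is impossible.

So $W=W_0(y)+O(\phi)$ with $W_0\ne0$, and $|I^q|\asymp|\phi|^{-q}$. The second equation has a bounded left side, and $I_x/I=-1/\phi+O(1)$. This forces $\beta=0$. The first equation now gives $q=2$ and
\[
\alpha(V_0W_0)^2=-6c .
\]
In particular $\alpha\ne0$, and the second equation gives $W_x=O(\phi^2)$.

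Multiply the two equations in \eqref{VW} by $W$ and $V$ and add them. The result is a conservation law $\mathcal P_y=\mathcal J_x$, with $\mathcal J$ polynomial in $V$, $W$ and their derivatives, and with
\[
\mathcal P=b\,VW-ia(WV_x-VW_x)-V_xW_x .
\]
Hence $\Res\mathcal P$ is constant. But $V_xW_x$ is bounded and $WV_x-VW_x=I_x-2VW_x$, so $\Res\mathcal P=bV_0W_0$. Thus $c$ is constant, a contradiction.
\end{proof}

\begin{lem}\label{residues}
We have $q=1$ and $\alpha+2\beta\ne0$. On each pole curve, the ratio $\Res R/\Res S$ is a nonzero constant, and
\begin{equation}\label{res}
\Res R\cdot\Res S=-\frac{6c}{\alpha+2\beta},\qquad \Res I=-\frac{\ell}{\alpha+2\beta}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{both}, near a generic point of the curve we can write
\[
V=Ae^{i(\Theta+ax+a_0y)},\qquad W=Ae^{-i(\Theta+ax+a_0y)},
\]
\[
A=A_0(\phi^{-1}+A_1+\cdots),\qquad\Theta=\theta+\theta_1\phi+\theta_2\phi^2+\cdots .
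\]
The coefficients are holomorphic in $y$, and $A_0\ne0$. Conjugation by $e^{i(ax+a_0y)}$ changes $\cL$ into $\partial_x^2\partial_y+B\partial_y+B_1\partial_x+iB_0$, where $B=a^2+b$ and $B_0,B_1$ are real constants. Put
\[
X=A_{xx}-\Theta_x^2A,\qquad E=2\Theta_xA_x+\Theta_{xx}A .
\]
After removing the exponentials, the sum and the difference of \eqref{VW} are
\begin{align}
X_y-\Theta_yE+BA_y+B_1A_x&=(\alpha+2q\beta)I^qA_x,\label{amp}\\
E_y+\Theta_yX+(B\Theta_y+B_1\Theta_x+B_0)A&=\alpha I^qA(\Theta_x+a).\label{pha}
\end{align}
We use the expansions
\begin{gather*}
X=2A_0\phi^{-3}-\theta_1^2A_0\phi^{-1}+O(1),\qquad E=-2A_0(\theta_1\phi^{-2}+\theta_2\phi^{-1})+O(1),\\
\Theta_y=(\theta'-c\theta_1)+(\theta_1'-2c\theta_2)\phi+O(\phi^2).
\end{gather*}

The left side of \eqref{amp} is $6cA_0\phi^{-4}+2A_0'\phi^{-3}+O(\phi^{-2})$. The right side is zero or has size $|\phi|^{-2q-2}$. Hence $q=1$ and $\alpha+2\beta\ne0$, and the two leading orders give
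\[
(\alpha+2\beta)A_0^2=-6c,\qquad \frac{A_0'}{A_0}=\frac\ell2,\qquad A_1=\frac{\ell}{12c}.
\]
Since $\Res R\cdot\Res S=A_0^2$ and $\Res I=2A_0^2A_1$, this proves \eqref{res}.

Put $\mu=\alpha/(\alpha+2\beta)$ and $u=\theta_1+a$. The terms in $\phi^{-3}$ and $\phi^{-2}$ of \eqref{pha}, divided by $A_0$, are
\[
2\theta'-6c\theta_1=-6\mu cu,\qquad-\ell\theta_1-6c\theta_2=-6\mu c(2\theta_2+3A_1u).
\]
Equivalently,
\begin{equation}\label{c1}
\theta'=3c(\theta_1-\mu u),\qquad 12(2\mu-1)c\theta_2=\ell(2\theta_1-3\mu u).
\end{equation}
The residue of \eqref{amp} is
\[
-(\theta_1^2A_0)'+2A_0\big[\theta_1\theta_1'+\theta_2(\theta'-3c\theta_1)\big]+BA_0'=0 .
\]
By the first equation in \eqref{c1}, this says
\begin{equation}\label{c2}
12\mu u\,c\theta_2=\ell(B-\theta_1^2).
\end{equation}
Eliminate $c\theta_2$ between \eqref{c1} and \eqref{c2}, and divide by $\ell$. Using $\theta_1=u-a$ and $B=a^2+b$, we find
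\[
(3\mu-1)(\mu-1)u^2+2a(3\mu-1)u+(2\mu-1)b=0 .
\]
This polynomial in $u$ is never the zero polynomial. Its constant term vanishes only for $\mu=1/2$, and then its leading coefficient is $-1/4$. So $u$ and $\theta_1$ are constant. By \eqref{c1}, $\theta$ is an affine function of $\psi$.

It follows that on the curve the rational function $R/S$ is locally $e^L$, with $L$ an affine function of $(x,y)$. Thus $d\log(R/S)=dL$ on the compact Riemann surface of the curve. An exact meromorphic differential has no residues. So $R/S$ has neither zeros nor poles on that surface, and it is constant.
\end{proof}

Lemma \ref{residues} already proves Theorem \ref{rogue} for the second structure with $q\ne1$.

\subsection{Application of the pole expansion to the first structure of BAM}
On the compact Riemann surface of a pole curve, $c=dx/dy$ is a nonconstant meromorphic function. It therefore has a zero. The top-degree part of $f$ does not vanish at $(1,0)$ or at $(0,1)$. So at each point at infinity $x/y$ has a finite nonzero limit, and $dx/dy$ has the same limit. Consequently $c$ vanishes on some branch through a finite point $(x_*,y_*)$.

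Let $\psi_1(y),\dots,\psi_n(y)$ be all the branches of all the pole curves, for $y=y_*+z$ with small $z>0$. They are distinct. They are also bounded, because the leading coefficient of $f$ in $x$ is constant. Their Puiseux expansions are
\[
\psi_j=\psi_j(y_*)+C_jz^{s_j}+\cdots,\qquad C_j\ne0,\quad s_j>0 .
\]
By the choice of $(x_*,y_*)$, the set
\[
J=\{j:\ \psi_j(y_*)=x_*,\ s_j>1\}
\]
is not empty. Let $R_j,S_j,I_j$ be the residues of $R,S,I$ at $x=\psi_j$. As $z\to0$, Lemma \ref{residues} gives
\begin{equation}\label{sizes}
R_j,\,S_j=O\big(z^{(s_j-1)/2}\big),\qquad
z\sum_{j\in J}I_j\longrightarrow-\frac1{\alpha+2\beta}\sum_{j\in J}(s_j-1)\ne0 .
\end{equation}

We compute the same sum in a second way. Partial fractions in $x$ give
\[
R=R_\infty+\sum_j\frac{R_j}{x-\psi_j},\qquad S=S_\infty+\sum_j\frac{S_j}{x-\psi_j},
\]
where $R_\infty$ and $S_\infty$ are polynomials in $(x,y)$. Since $I=RS$,
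\[
I_j=R_jS_\infty(\psi_j,y)+S_jR_\infty(\psi_j,y)+\sum_{l\ne j}\frac{R_jS_l+S_jR_l}{\psi_j-\psi_l}.
\]
Sum this over $j\in J$. The polynomial terms are bounded. The fractions with $l\in J$ cancel in pairs, by antisymmetry. For $l\notin J$ there are two cases.
\begin{itemize}
\item If $\psi_l(y_*)\ne x_*$, the fraction is $O(z^{(s_j+s_l)/2-1})=o(1/z)$.
\item If $\psi_l(y_*)=x_*$, then $s_l\le1<s_j$ and $|\psi_j-\psi_l|\asymp z^{s_l}$. The fraction is $O(z^{(s_j-s_l)/2-1})=o(1/z)$.
\end{itemize}
Hence $z\sum_{j\in J}I_j\to0$. This contradicts \eqref{sizes}, so $f$ divides $g$. Since a bounded polynomial is constant, Theorem \ref{rogue} is proved. \qed

\medskip\noindent\textbf{Remark.} The assumption $b_2\ne0$ cannot be dropped. For $a_1=a_2=b_2=\beta=0$, $b_1=1$, $\alpha=-6$ and $q=1$, the model is the focusing complex modified Korteweg--de Vries equation, which has rogue waves of the form \eqref{hirota} \cite{He}.

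\section{Conclusion}
We have obtained two results on the BAM that lie outside the travelling wave reduction. Under the generic condition \eqref{H}, and for every $q\ge1$, any bright solitons with distinct velocities are the outgoing pulses of an exact multi-soliton. For $b_2\ne0$, no power law and no choice of the other coefficients allows a rogue wave of rational Hirota form, of any order.

The multi-solitons are limits of a convergent iteration and are not given in closed form. They are defined for all times when $a_2^2+4b_2<0$, and on a half-line of times otherwise. We have not determined their stability or their behaviour as $t\to-\infty$. Theorem \ref{rogue} also leaves open the existence of rogue waves outside the form \eqref{hirota}, in particular of non-rational ones.

\end{document}
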